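\documentclass[a4paper,11pt]{article}
\usepackage[left=3cm, right=3cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rr}{\mathsf{r}}

\title{A short proof of the escape rate theorem for\\ rotor-router walks on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a rotor-router walk, every vertex forwards the particles it receives to its neighbors in a fixed cyclic order. Huss, M\"uller and Sava-Huss showed that on a Galton-Watson tree with independent random initial rotors, either no particle escapes to infinity, or the fraction of escaping particles converges to the escape probability of simple random walk. We give a short, elementary proof of their theorem. It consists of counting the departures from the root and applying one exchangeability inequality twice. The only outside result it needs is the extinction criterion for branching processes.
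\end{abstract}

\textbf{Keywords:} rotor-router walk, Galton-Watson trees, escape rate, exchangeability.

\textbf{Mathematics Subject Classification:} 60J80; 05C81; 05C05.

\section{Introduction}

A rotor-router walk replaces the random choices of simple random walk by a cyclic rule: each vertex serves its neighbors in turn. See \cite{HLMPPW} for a survey. Suppose that $n$ particles are released one after the other on an infinite graph with a sink, and let $E_n$ be the number that never reach the sink. By a theorem of Schramm \cite[Theorem 10]{HP}, $\limsup E_n/n$ is at most the corresponding escape probability $\gamma$ of simple random walk. Some initial position of the rotors always attains this bound \cite{Chan}, but already on the binary tree every smaller rate occurs too \cite{LL}.

For i.i.d.\ initial rotors on a regular tree, Angel and Holroyd \cite[Theorem 6]{AH} proved that the rate is either $0$ or $\gamma$, according to the extinction or survival of an embedded branching process. This was carried over to directed covers in \cite{HS,HSerr}, and to Galton-Watson trees by Huss, M\"uller and Sava-Huss \cite{HMS}. The transient case is the hard one, and the proof in \cite{HMS}, the only one we know of, has two stages. The first shows that $\liminf E_n/n>0$. It uses the frontier process of \cite{HSerr}, the Abelian property, a discrepancy bound and a truncation argument from \cite{HP}, anchored expansion \cite{CP}, and a large deviation estimate. The second identifies the limit through a uniqueness and convergence theorem of Lyons, Pemantle and Peres \cite[Theorem 4.1]{LPP97} for the law of $\gamma$.

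In this note we prove the main result of \cite{HMS}, stated as Theorem \ref{thm:main} below, without any of these tools. Both stages follow from a single inequality, Lemma \ref{lem:key}. Applied to $\min_{n\le N}E_n/n$ and the embedded branching process, it gives positivity. Applied to $\liminf E_n/n$ and the whole tree, it identifies the limit. We make no moment assumption, and we allow leaves. For uniform rotors the result reads as follows.

\begin{theorem}[\cite{HMS}]\label{thm:uniform}
Put independent uniform rotors on a Galton-Watson tree $\T$ with mean offspring number $m$. Almost surely on the event that $\T$ is infinite, the rotor-router walk is recurrent if $m\le 2$ and transient if $m>2$.
\end{theorem}

\section{Preliminaries}

\subsection{Galton-Watson trees}

Our trees are locally finite and have a root $o$. A vertex $x$ has ordered children $x^{(1)},\dots,x^{(\dd_x)}$ and a parent $x^{(0)}$. The parent of $o$ is an extra vertex $s$, the \emph{sink}. The \emph{principal branch} $T_j$ of a tree $T$ consists of $o^{(j)}$ and its descendants; its root is $o^{(j)}$ and its sink is $o$.

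For a probability distribution $\mu$ on $\N_0$, let $\E[\mu]\in[0,\infty]$ be its mean, $f_\mu(t)=\sum_k\mu_kt^k$ its generating function, and $\eta_\mu$ the probability that a Galton-Watson tree with offspring distribution $\mu$ is finite. We use the classical extinction criterion \cite[Chapter I]{AN}. If $\E[\mu]\le1$ and $\mu$ is not the point mass $\delta_1$, then $\eta_\mu=1$. If $\E[\mu]>1$, then
\begin{equation}\label{eq:super}
\eta_\mu<1\qquad\text{and}\qquad f_\mu(t)<t\quad\text{for }\eta_\mu<t<1.
\end{equation}

\subsection{Rotor-router walks}

Fix a tree $T$ and a \emph{rotor configuration} $\rr$, that is, a value $\rr(x)\in\{0,\dots,\dd_x\}$ for each $x\neq s$. A particle at $x$ increases the rotor at $x$ by one modulo $\dd_x+1$ and moves to $x^{(j)}$, where $j$ is the new value. Particles start at $o$ and are absorbed at $s$. A particle that is never absorbed is said to \emph{escape}. It visits each vertex finitely often, since infinitely many visits to a vertex force infinitely many visits to its parent. Hence every particle leaves a well defined configuration behind, and the next particle starts in that configuration.

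Let $E_n=E_n(T,\rr)$ be the number of escapes among the first $n$ particles, with $E_0=0$. Let $\gamma=\gamma(T)$ be the probability that simple random walk started at $o$ never hits $s$. A single rotor-router walker that is reflected at $s$ traces the paths of the successive particles up to the first escape. It is therefore \emph{recurrent} if $E_n=0$ for all $n$, and \emph{transient} otherwise.

A child $x^{(j)}$ of $x$ is \emph{good} if $j>\rr(x)$, so that $x$ serves it before serving its parent. For any function $Y$ of $(T,\rr)$, we write $Y^{(j)}$ for its value on the branch $T_j$ with the restriction of $\rr$. The next lemma is the count behind the explosion formula of \cite{AH}.

\begin{lemma}\label{lem:count}
Let $k=n-E_n$ be the number of absorbed particles among the first $n$, and let $n_j$ be the total number of steps from $o$ to $o^{(j)}$ made by these $n$ particles. Then
\[
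E_n=\sum_{j=1}^{\dd_o}E^{(j)}_{n_j},\qquad\text{and}\qquad
n_j\in\begin{cases}\{k,k+1\}&\text{if $o^{(j)}$ is good},\\ \{k-1,k\}&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Each step from $o$ to $o^{(j)}$ starts a walk in $T_j$ that either reaches the sink $o$ of $T_j$ or escapes, and the rotors of $T_j$ move at no other time. So exactly $E^{(j)}_{n_j}$ particles escape through $T_j$. The successive departures from $o$ follow an initial segment of the periodic sequence
\[
\rr(o)+1,\dots,\dd_o,\ 0,1,\dots,\dd_o,\ 0,1,\dots,
\]
and $0$ occurs $k$ times in this segment. The occurrences of $j$ and of $0$ alternate, and $j$ comes first exactly when $j>\rr(o)$.
\end{proof}

Put $\varphi(t)=t/(1+t)$ and, for $N\ge1$,
\[
a_N=\min_{1\le n\le N}\frac{E_n}{n},\qquad
l=\liminf_{n\to\infty}\frac{E_n}{n},\qquad
u=\limsup_{n\to\infty}\frac{E_n}{n}.
\]
The middle inequality below is \cite[Lemma 25]{AH}. The first one, which keeps only the good children and in return has no error term at finite $N$, is what lets us avoid the frontier process.

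\begin{lemma}\label{lem:rec}
For every $T$, $\rr$ and $N\geq 1$,
\[
a_N\ge\varphi\Big(\sum_{j=\rr(o)+1}^{\dd_o}a_N^{(j)}\Big),\qquad
l\ge\varphi\Big(\sum_{j=1}^{\dd_o}l^{(j)}\Big),\qquad
u\le\varphi\Big(\sum_{j=1}^{\dd_o}u^{(j)}\Big).
\]
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{lem:count}, we have $E_n/n=1$ if $k=0$, and $E_n/n=\varphi(E_n/k)$ if $k\geq1$. The function $\varphi$ is continuous, increasing and less than $1$ on $[0,\infty)$.

Let $n\le N$ and $k\ge1$. For a good child $o^{(j)}$ we have $E^{(j)}_{n_j}\ge E^{(j)}_k\ge k\,a_N^{(j)}$, because $n_j\ge k$ and $k\le N$. Summing over the good children gives the first inequality.

Now let $n\to\infty$. Since $n-k=E_n\le\dd_o(k+1)$, we have $k\to\infty$, and so $n_j/k\to1$ for each $j$. The other two inequalities follow by taking lower and upper limits in
\[
\frac{E_n}{k}=\sum_{j=1}^{\dd_o}\frac{n_j}{k}\cdot\frac{E^{(j)}_{n_j}}{n_j}.\qedhere
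\]
\end{proof}

We also need the standard recursion for $\gamma$, and Schramm's bound, which on a tree follows at once.

\begin{lemma}\label{lem:gamma}
For every $T$ and $\rr$, we have $\gamma=\varphi\big(\sum_{j=1}^{\dd_o}\gamma^{(j)}\big)$ and $u\le\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma_h$ be the probability that simple random walk from $o$ reaches generation $h$ before $s$. Then $\gamma_0=1$ and $\gamma_h\downarrow\gamma$. Conditioning on the first step gives
\[
(\dd_o+1)\gamma_{h+1}=\sum_{j=1}^{\dd_o}\Big(\gamma_h^{(j)}+\big(1-\gamma_h^{(j)}\big)\gamma_{h+1}\Big),
\quad\text{that is,}\quad
\gamma_{h+1}=\varphi\Big(\sum_{j=1}^{\dd_o}\gamma_h^{(j)}\Big).
\]
By Lemma \ref{lem:rec} and induction on $h$, we get $u\le\gamma_h$ for all trees and configurations. Letting $h\to\infty$ proves both claims.
\end{proof}

\section{Random initial rotor configuration}

Let $\T$ be a Galton-Watson tree with offspring distribution $\xi=(p_k)_{k\ge0}$. Let $\mathcal{Q}=(q_{k,i})_{k,i\ge0}$ be a stochastic matrix with $q_{k,i}=0$ for $i>k$.

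\begin{definition}
A rotor configuration $\rho$ on $\T$ is \emph{$\mathcal{Q}$-distributed} if, given $\T$, the rotors are independent and $\rho(x)=\dd_x-i$ with probability $q_{\dd_x,i}$.
\end{definition}

From now on $\P$ and $\E$ refer to the joint law of $(\T,\rho)$. The number $\dd_x-\rho(x)$ of good children of a vertex has distribution $\nu=\xi\cdot\mathcal{Q}$. Given $\dd_o$ and $\rho(o)$, the principal branches with their rotors are independent copies of $(\T,\rho)$.

\begin{theorem}[Theorem 3.2, \cite{HMS}]\label{thm:main}
Let $\rho$ be a $\mathcal{Q}$-distributed rotor configuration on $\T$ and let $\nu=\xi\cdot\mathcal{Q}$.
\begin{enumerate}[(a)]
\item If $\E[\nu]\le1$ and $\nu\ne\delta_1$, then almost surely $E_n(\T,\rho)=0$ for all $n$.
\item If $\E[\nu]>1$, then almost surely $\displaystyle\lim_{n\to\infty}E_n(\T,\rho)/n=\gamma(\T)$, and this limit is almost surely positive on the event that $\T$ is infinite.
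\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
A vertex with $k$ children has a uniform number of good children in $\{0,\dots,k\}$. Thus $\nu_0>0$ and $\E[\nu]=m/2$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The condition $\nu\neq\delta_1$ is not written in \cite{HMS}, but (a) is false without it: if every vertex has exactly one good child, then $E_1=1$ by Lemma \ref{lem:live} below. This degenerate case is settled by \cite[Theorem 3]{AH}, which states that $E_n/n\to\gamma$ on any infinite tree on which only finitely many vertices have $\rr(x)=\dd_x$.
\end{remark}

\subsection{Recurrent part}

The argument here is essentially that of \cite[Proposition 8]{AH} and \cite{HMS}. A \emph{live path} from $x_0$ is an infinite sequence $x_0,x_1,\dots$ in which each $x_{i+1}$ is a good child of $x_i$. In $(\T,\rho)$, the vertices reached from a given vertex through good children form a Galton-Watson tree with offspring distribution $\nu$. So a live path from that vertex exists with probability $1-\eta_\nu$.

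\begin{lemma}\label{lem:live}
For every $T$ and $\rr$, we have $E_1=1$ if and only if there is a live path from $o$.
\end{lemma}

\begin{proof}
If $E_1=1$, then Lemma \ref{lem:count} with $n=1$ and $k=0$ gives a good child $o^{(j)}$ with $E_1^{(j)}=1$. Iterating yields a live path. Conversely, let $o=x_0,x_1,\dots$ be a live path. Before the first particle can step from $x_i$ to its parent, it must be sent to $x_{i+1}$ and step from $x_{i+1}$ back to $x_i$. To be absorbed, it would thus have to visit every $x_i$ in finite time, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Since $\eta_\nu=1$, almost surely $\rho$ has no live path from any vertex. Suppose that some particle escapes. The first one to do so starts in a configuration that differs from $\rho$ at finitely many vertices. By Lemma \ref{lem:live} this configuration has a live path, and a tail of that path is live for $\rho$. So an escape has probability zero.
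\end{proof}

\subsection{The exchangeability inequality}

Throughout, $0/0=0$. For a random variable $Y$ with values in $[0,1]$, let $Y'$ be an independent copy and define
\[
J(Y)=\E[\psi(Y,Y')],\qquad\text{where}\quad\psi(y,y')=\frac{yy'}{y+y'-yy'}.
\]

\begin{lemma}\label{lem:mono}
We have $J(Y)\le\E[Y]$. If $0\le Y\le Z\le1$ and $J(Y)\ge J(Z)$, then $Y=Z$ almost surely.
\end{lemma}

\begin{proof}
The function $\psi$ vanishes if $yy'=0$, and otherwise equals $(1/y+1/y'-1)^{-1}$. Hence $\psi(y,y')\le y$. Let $(Y',Z')$ be an independent copy of $(Y,Z)$. Then $\psi(Y,Y')\le\psi(Z,Z')$, with strict inequality on the event $\{Y<Z,\ Y'<Z'\}$. If $J(Y)\geq J(Z)$, the probability $\P[Y<Z]^2$ of this event must be zero.
\end{proof}

\begin{lemma}\label{lem:key}
Let $Y$ have law $\lambda$ on $[0,1]$ and put $z=\P[Y=0]$. On the same probability space, let $S=Y_1+\dots+Y_D$, where $D$ has distribution $\mu$ on $\N_0$ and, given $D$, the $Y_j$ are independent with law $\lambda$. If $Y\ge\varphi(S)$, then
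\[
J(Y)\ge2\int_z^1\big(t-f_\mu(t)\big)\,dt .
\]
Equality holds if $Y=\varphi(S)$.
\end{lemma}

\begin{proof}
Let $Y'$ have law $\lambda$ and be independent of all the other variables. Given $D$, the variables $Y',Y_1,\dots,Y_D$ are i.i.d., so their shares of the total $Y'+S$ have equal expectations. These shares add up to $1$ unless all $D+1$ variables vanish. Therefore
\begin{equation}\label{eq:share}
\E\Big[\frac{Y'}{Y'+S}\Big]=\E\Big[\frac{1-z^{D+1}}{D+1}\Big]=\int_z^1f_\mu(t)\,dt.
\end{equation}
Put $W=Y+Y'-YY'$. The hypothesis says that $Y\ge(1-Y)S$, or equivalently that $W\ge(1-Y)(Y'+S)$. Hence
\begin{equation}\label{eq:compare}
\frac{Y'(1-Y)}{W}\le\frac{Y'}{Y'+S}.
\end{equation}
Now divide the identity $W=YY'+Y'(1-Y)+Y(1-Y')$ by $W$ and take expectations. By the symmetry between $Y$ and $Y'$, and then by \eqref{eq:compare} and \eqref{eq:share},
\[
1-z^2=\P[W>0]=J(Y)+2\,\E\Big[\frac{Y'(1-Y)}{W}\Big]\le J(Y)+2\int_z^1f_\mu(t)\,dt.
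\]
This is the claimed inequality. If $Y=\varphi(S)$, then $Y<1$ and $W=(1-Y)(Y'+S)$, so \eqref{eq:compare} is an equality.
\end{proof}

\begin{remark}
The equality case is essentially a known computation. For $p_0=0$, $\mu=\xi$ and $z=0$, the right-hand side in Lemma \ref{lem:key} is $\sum_kp_k\frac{k-1}{k+1}$, the speed of simple random walk on $\T$ found in \cite{LPP95}. The symmetry \eqref{eq:share} for $Y=\gamma$ is used in connection with this formula in \cite{GMPV,Aid}, and \cite{GMPV} also exchanges the two sides of an edge to prove that the speed is positive. What we add is the use of this computation as an inequality, for variables that satisfy the recursion in one direction only.
\end{remark}

\subsection{Transient part}

We first apply Lemma \ref{lem:key} to the good children of the root.

\begin{proposition}\label{prop:pos}
If $\E[\nu]>1$, then $\P[l>0]>0$.
\end{proposition}

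\begin{proof}
Since $E_n$ is nondecreasing, $a_N=0$ if and only if $E_1=0$. By Lemma \ref{lem:live} this has probability $\eta_\nu$, for every $N$. By the first inequality of Lemma \ref{lem:rec}, we may apply Lemma \ref{lem:key} with $Y=a_N$, $D=\dd_o-\rho(o)$ and $\mu=\nu$. Together with Lemma \ref{lem:mono}, this gives
\[
\E[a_N]\ge J(a_N)\ge2\int_{\eta_\nu}^1\big(t-f_\nu(t)\big)\,dt.
\]
The right-hand side does not depend on $N$, and it is positive by \eqref{eq:super}. As $N\to\infty$, $a_N$ decreases to $\inf_{n\geq1}E_n/n\le l$. Bounded convergence gives $\E[l]>0$.
\end{proof}

Applying the same lemma to all the children of the root finishes the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $z=\P[l=0]$, so that $z<1$ by Proposition \ref{prop:pos}. By Lemma \ref{lem:rec}, $l=0$ forces $l^{(j)}=0$ for all $j$, and so $z\le f_\xi(z)$. Since $\E[\xi]\ge\E[\nu]>1$, it follows from \eqref{eq:super} that $z\le\eta_\xi$. On the other hand, Lemma \ref{lem:gamma} gives $l\le u\le\gamma$, so
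\[
\{\T\text{ is finite}\}\subset\{\gamma=0\}\subset\{l=0\}.
\]
All three events therefore have probability $\eta_\xi$. In particular, $l>0$ almost surely on the event that $\T$ is infinite.

By Lemmas \ref{lem:rec} and \ref{lem:gamma}, Lemma \ref{lem:key} with $D=\dd_o$ and $\mu=\xi$ applies to $Y=l$, and it applies with equality to $Y=\gamma$. Thus
\[
J(l)\ge2\int_{\eta_\xi}^1\big(t-f_\xi(t)\big)\,dt=J(\gamma).
\]
Since $l\le\gamma$, Lemma \ref{lem:mono} shows that $l=\gamma$ almost surely. Hence $l=u=\gamma$, that is, $E_n(\T,\rho)/n\to\gamma(\T)$ almost surely.
\end{proof}

\end{document}
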